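\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Mst}{M_{\mathrm{st}}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\begin{document}

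\title[Strict descent of stringy motives]{On the strict descent of stringy motives via Koll\'ar components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kawamata log terminal, stringy motive, arc space, Koll\'ar component.}
\subjclass[2020]{14E18, 14E30, 14E20, 14B05}

\begin{abstract}
Carvajal-Rojas and Yasuda showed that the stringy motive of a KLT pair of dimension at most three drops strictly along a ramified Galois quasi-\'etale cover. For threefolds in characteristic $p\in\{2,3,5\}$, they required the Galois group to be a $p$-group. We give a short proof that treats all groups and all characteristics at once, so that this requirement disappears. It detects ramification by tangent vectors along a single Koll\'ar component.
\end{abstract}
\maketitle

\section{Introduction}

A Kawamata log terminal (KLT) singularity is expected to have a finite local \'etale fundamental group. This holds in characteristic zero \cite{Xu14} and for threefolds in characteristic $p>5$ \cite{CRS}. To reach small characteristics, Carvajal-Rojas and Yasuda \cite{CRY} looked for an invariant that decreases along every ramified quasi-\'etale Galois cover, and found one in the stringy motive. The purpose of this note is to simplify the proof of their descent theorem.

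We work over an algebraically closed field $k$ of characteristic $p\geq 0$. A \emph{$G$-cover}, or \emph{Galois cover}, is a finite surjection $g\colon Y\to X$ of normal varieties whose function field extension is Galois with group $G$. It is \emph{quasi-\'etale} if it is \'etale in codimension one. If in addition $(X,\Delta_X)$ is a log pair and $\Delta_Y=g^*\Delta_X$, we speak of a \emph{Galois quasi-\'etale log-cover}. The stringy motive of the pair and the quotient of that of its cover are integrals of one function over two sets of arcs:
\[
\Mst(X,\Delta_X)=\int_{J_\infty X}\bL^{F_X}\dmu_X,
\qquad
\Mst(Y,\Delta_Y)/G=\int_{g_\infty(J_\infty Y)}\bL^{F_X}\dmu_X .
\]
Motives are compared through their Poincar\'e realizations; see Section~\ref{sec.motives}. We prove the following.

\begin{mainthm}[Theorem~\ref{thm.descent}]
Let $g\colon (Y,\Delta_Y)\to(X,\Delta_X)$ be a Galois quasi-\'etale log-cover with group $G$, where $(X,\Delta_X)$ is KLT of dimension $d\leq 3$. If $g$ is not \'etale, then
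\[
\Mst(X,\Delta_X)-\Mst(Y,\Delta_Y)/G=\int_{J_\infty X\setminus g_\infty(J_\infty Y)}\bL^{F_X}\dmu_X>0 .
\]
\end{mainthm}

This is the Main Theorem of \cite{CRY}, without the assumption made there that $G$ is a $p$-group when $d=3$ and $0<p\leq5$. Theorem~\ref{thm.descent} also contains the relative and local versions \cite[Theorem 3.12]{CRY}.

The argument in \cite{CRY} has two parts. The first shows that $g$ stays ramified over a log resolution. For threefolds, it splits into cases and uses the rationality or Witt rationality of KLT singularities \cite{ABL22,HW22}, together with Riemann--Roch or with $p$-adic cohomology and Crew's formula. The second part produces many non-liftable arcs by means of twisted arcs, untwisting schemes, and N\'eron smoothenings. In characteristic zero, Nakamura and Shibata \cite{NS22,NS26} obtain such arcs in every dimension. They also work with twisted models, and they rely on the rational chain connectedness or simple connectedness of the fibers of a resolution.

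We use none of these tools. If an arc does not lift, then one of its jets does not lift, and the arcs sharing that jet form a cylinder. It is therefore enough to find a single arc in general position that does not lift.

\begin{theoremA}[Theorem~\ref{thm.arc}]
In the situation of the Main Theorem, let $x\in X(k)$ be a point over which $g$ is not \'etale and let $U\subset X$ be a dense open subset. Then some arc centered at $x$, with generic point in $U$, does not lift to $Y$.
\end{theoremA}

Here is the idea. A Galois cover of a smooth variety along which arcs lift is \'etale in codimension one, because tangent vectors lift too. Suppose that Theorem A fails, and realize a Koll\'ar component of $x$ as a smooth divisor $E$ on a resolution $\tilde X$. We use the observation twice. On $\tilde X$, it says that the cover is unramified along $E$. On $E$, it says that the induced cover of $E$ is \'etale, hence trivial since $E$ is rational. So there are $\#G$ divisors above $E$. But above a Koll\'ar component there is only one divisor for each point of $g^{-1}(x)$, and so $g$ is \'etale over $x$.

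Besides classical results, two theorems are used without proof. One is Yasuda's change of variables formula \cite{Yas24}, which has the same role in \cite{CRY}. The other is the minimal model program for a log resolution over its base, due to Hacon--Witaszek \cite{HW22} and Koll\'ar \cite{Kol21}. It involves neither covers nor arcs. It is also not an additional prerequisite compared with \cite{CRY}, since Witt rationality is itself proved by running this program.

Several ideas below come from earlier work. The reduction to non-liftable arcs, including Corollary~\ref{cor.image}, is from \cite{CRY}. Lemma~\ref{lem.jets} is an easy case of Greenberg's theorem \cite{Gre66}, and Lemma~\ref{lem.tangent} is a form of the known principle that curves detect ramification; cf.\ \cite[Lemma 2.4]{KS10}. Pulling a Koll\'ar component back to a cover, where it stays locally irreducible, is Xu's method \cite{Xu14}. Our proof of that irreducibility follows a known connectedness argument; cf.\ \cite[Lemma 2.1]{HW23}. The simple connectedness of Koll\'ar components was used in \cite[\S2]{CRS} to exclude wild covers when $p>5$.

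\begin{convention}
Let $\bD=\Spec k[[t]]$, with closed point $\delta$ and generic point $\eta$. An \emph{arc} of a variety $V$ is a $k$-morphism $\gamma\colon\bD\to V$, and $\gamma(\delta)$ is its \emph{center}. By the valuative criterion, an arc lifts along a proper morphism as soon as its restriction to $\eta$ does. Two lifts of an arc along a $G$-cover differ by an element of $G$, because $G$ is transitive on geometric fibers. Both facts remain true after extending $k$.
\end{convention}

\section{Stringy Motives}\label{sec.motives}

This section collects the definitions and the standard facts that we need. Our normalizations are those of \cite{CRY}, and the general references are \cite{CLNS18,Yas24}.

\subsection{Motivic integration}
Integrals take values in the completed Grothendieck ring $\hat{\mathcal M}'_{k,r}$ of \cite{Yas24}, where $r$ is sufficiently divisible. We write $\{V\}$ for the class of $V$ and $\bL=\{\mathbb A^1\}$. The Poincar\'e realization is a continuous ring homomorphism $P\colon\hat{\mathcal M}'_{k,r}\to\bZ((T^{-1/r}))$ with $P(\bL)=T^2$. We write $\alpha>\beta$ if $P(\alpha-\beta)$ has positive leading coefficient, and $\alpha\geq\beta$ if $P(\alpha-\beta)=0$ is also allowed. A nonempty constructible set has positive class, as the leading coefficient counts its components of top dimension.

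Let $V$ be a variety of dimension $d$, and let $\pi_n\colon J_\infty V\to J_nV$ be the truncation from arcs to $n$-jets. A stable subset $B\subset J_\infty V$ has measure $\mu_V(B)=\{\pi_m(B)\}\bL^{-md}$ for $m\gg0$. If $\beta$ is an arc such that $\beta(\eta)$ is a smooth point of $V$, then the cylinder
\[
B_n(\beta)\coloneqq\pi_n^{-1}\big(\pi_n(\beta)\big)
\]
is stable for all $n\gg0$; see \cite[Chapters 5 and 6]{CLNS18}.

A convergent integral $\int_B\bL^h\dmu_V$ is a limit of sums of classes of constructible sets times powers of $\bL$, so it is $\geq0$. By additivity, it can only grow when the domain is enlarged. If a finite group $G$ acts on $V$ and preserves $B$ and $h$, then the \emph{quotient} $\big(\int_B\bL^h\dmu_V\big)/G$ is defined in the same way, with $\{\pi_m(-)/G\}$ in place of $\{\pi_m(-)\}$.

\begin{theorem}[Change of variables; {\cite[Theorem 16.1]{Yas24}}]\label{thm.cov}
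Let $g\colon Y\to X$ be a $G$-cover of dimension $d$ and let $B\subset J_\infty Y$ be a $G$-invariant measurable subset. Then $g_\infty(B)$ is measurable and, for a measurable function $h$ on it,
\[
\int_{g_\infty(B)}\bL^{h}\dmu_X=\Big(\int_B\bL^{h\circ g_\infty-\mathfrak j_g}\dmu_Y\Big)\Big/G .
\]
Here $\mathfrak j_g(\beta)$ is the colength of the image of $(g\circ\beta)^*\Omega^d_X$ in $\beta^*\Omega^d_Y/(\mathrm{torsion})$.
\end{theorem}

This is the cited formula for $[Y/G]\to X$, restricted to ordinary (untwisted) arcs, where the shift functions vanish. Its injectivity hypothesis holds because two lifts of an arc differ by an element of $G$.

\subsection{Stringy motives of log pairs}
Let $(X,\Delta_X)$ be a log pair of dimension $d$ with $r(K_X+\Delta_X)$ Cartier. For an arc $\gamma$, define $rF_X(\gamma)$ to be the colength of the image of
\[
\gamma^*(\Omega_X^d)^{\otimes r}\longrightarrow\gamma^*\sO_X\big(r(K_X+\Delta_X)\big).
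\]
Thus $rF_X$ is the order function of an ideal sheaf, which is trivial on $X^\circ\coloneqq X_{\mathrm{sm}}\setminus\Supp\Delta_X$. In particular, if $\gamma(\eta)\in X^\circ$, then $F_X$ is finite and constant on $B_n(\gamma)$ for $n\gg0$. For a constructible subset $C\subset X$, put $(J_\infty X)_C=\pi_0^{-1}(C)$ and
\[
\Mst(X,\Delta_X)_C\coloneqq\int_{(J_\infty X)_C}\bL^{F_X}\dmu_X .
\]
The subscript is dropped when $C=X$. The integral converges for KLT pairs that have a log resolution, and so for all KLT pairs with $d\leq3$. By the following standard lemma, this applies to the covers as well.

\begin{lemma}\label{lem.discrepancy}
Let $f\colon W\to V$ be a quasi-\'etale Galois cover. If $(V,\Gamma)$ is KLT (resp.\ PLT, that is, purely log terminal), then so is $(W,f^*\Gamma)$.
\end{lemma}

\begin{proof}
The valuation of a divisor $D'$ over $W$ restricts to $e$ times that of a divisor $D$ over $V$, for some $e\geq1$, and $D$ is exceptional if $D'$ is. Their local equations satisfy $u=(\text{unit})\cdot u'^e$, so $u'^{e-1}$ divides $\mathrm{d}u$. Hence the Jacobian vanishes to order at least $e-1$ along $D'$, whether or not the ramification is tame. Since $K_W+f^*\Gamma=f^*(K_V+\Gamma)$, the log discrepancy of $D'$ is at least $e$ times that of $D$.
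\end{proof}

\begin{corollary}[of Theorem~\ref{thm.cov}]\label{cor.image}
Let $g\colon(Y,\Delta_Y)\to(X,\Delta_X)$ be a Galois quasi-\'etale log-cover of KLT pairs of dimension $d\leq3$, with group $G$. For every $G$-invariant measurable subset $B\subset J_\infty Y$,
\[
\int_{g_\infty(B)}\bL^{F_X}\dmu_X=\Big(\int_B\bL^{F_Y}\dmu_Y\Big)\Big/G .
\]
\end{corollary}

\begin{proof}
Outside a set of measure zero, an arc $\beta$ of $Y$ has its generic point over $X^\circ$ and in the \'etale locus of $g$. For such $\beta$, consider the maps
\[
\beta^*g^*(\Omega_X^d)^{\otimes r}\to\beta^*(\Omega_Y^d)^{\otimes r}\to\beta^*\sO_Y\big(r(K_Y+\Delta_Y)\big)=\beta^*g^*\sO_X\big(r(K_X+\Delta_X)\big).
\]
Modulo torsion, they are inclusions of free modules of rank one, with colengths $r\mathfrak j_g(\beta)$ and $rF_Y(\beta)$. Their composite has colength $rF_X(g\circ\beta)$. So $F_X\circ g_\infty-\mathfrak j_g=F_Y$, and we apply Theorem~\ref{thm.cov} with $h=F_X$.
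\end{proof}

\section{Strict Descent along Ramified Covers}

We first prove Theorem A, which needs no motivic integration, and then deduce the Main Theorem.

\subsection{Existence of non-liftable arcs}
We begin with two elementary lemmas about lifting.

\begin{lemma}[Jets detect lifting]\label{lem.jets}
Let $f\colon W\to V$ be a finite morphism of varieties and let $\gamma$ be an arc of $V$. If the $n$-jet of $\gamma$ lifts to $W$ for every $n$, then $\gamma$ lifts to $W$.
\end{lemma}

\begin{proof}
Write $\bD\times_VW=\Spec k[[t]][z_1,\dots,z_m]/I$. As $f$ is finite, $I$ contains a monic polynomial $Q_i(z_i)$ for each $i$. By hypothesis, there are points $z^{(n)}\in k[[t]]^m$ at which $I$ vanishes modulo $t^{n+1}$. In particular, $Q_i(z_i^{(n)})\to0$ in the $t$-adic topology. Factoring the $Q_i$ into linear terms over a finite extension of $k((t))$, we see that, along a subsequence, each $z_i^{(n)}$ converges to a root of $Q_i$. The limit lies in $k[[t]]^m$ by completeness, and it is a zero of $I$.
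\end{proof}

\begin{lemma}[Tangent vectors detect ramification]\label{lem.tangent}
Let $f\colon W\to V$ be a Galois cover with $V$ smooth. Let $D\subset V$ be a prime divisor and $U\subset V$ a dense open subset. Suppose that every arc $\gamma$ with $\gamma(\delta)\in D$ and $\gamma(\eta)\in U$ lifts to $W$. Then:
\begin{enumerate}
\item every arc centered on $D$ lifts to $W$;
\item $f$ is \'etale over the generic point of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma$ be centered at $v\in D$. Take formal coordinates $u=(u_1,\dots,u_d)$ at $v$, and a nonzero $h\in\sO_{V,v}\subset k[[u]]$ that vanishes on $V\setminus U$. Fix $n\geq0$. The series $h(\gamma(t)+u)\in k[[t,u]]$ is nonzero, hence so is $h(\gamma(t)+t^{n+1}c)\in k[c_1,\dots,c_d][[t]]$. For general $c\in k^d$, the arc $\gamma+t^{n+1}c$ therefore has its generic point in $U$, and so it lifts. It has the same $n$-jet as $\gamma$. Now apply Lemma~\ref{lem.jets}.

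(b) Since $W$ is normal, the image of its singular locus has codimension at least two. Choose $v\in D(k)$ outside this image. Every tangent vector at $v$ is the $1$-jet of an arc, so (a) gives
\[
T_vV=\bigcup_{w\in f^{-1}(v)}\mathrm{d}f_w(T_wW).
\]
As $k$ is infinite, one of the maps $\mathrm{d}f_w$ is surjective. Both varieties are smooth at these points and have the same dimension, so $f$ is \'etale at $w$. By Galois symmetry, it is \'etale at every point above $v$, and hence over a neighborhood of $v$.
\end{proof}

The KLT hypothesis enters through the following known result, which we derive from \cite{Kol21} in \S\ref{sec.kollar}.

\begin{proposition}[Koll\'ar components]\label{prop.kollar}
Let $(X,\Delta)$ be an affine KLT pair of dimension $d\in\{2,3\}$ and let $x\in X(k)$. There are projective birational morphisms $\rho\colon X'\to X$ and $\phi\colon\tilde X\to X$, with $X'$ normal and $\tilde X$ smooth, such that:
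\begin{enumerate}
\item $\rho$ is an isomorphism over $X\setminus\{x\}$, the reduced fiber $E'$ over $x$ is a $\bQ$-Cartier prime divisor, and $(X',E'+\rho_*^{-1}\Delta)$ is PLT;
\item $E'$ is the birational transform of a divisor $E\subset\tilde X$, which is a smooth projective rational variety.
\end{enumerate}
\end{proposition}

\begin{setup}\label{setup}
In the notation of Proposition~\ref{prop.kollar}, let $g\colon Y\to X$ be a quasi-\'etale $G$-cover. Let $g'\colon Y'\to X'$ and $\tilde g\colon\tilde Y\to\tilde X$ be the normalizations of $X'$ and $\tilde X$ in $k(Y)$. These two $G$-covers have the same restriction to $\Spec\sO_{X',E'}=\Spec\sO_{\tilde X,E}$.
\end{setup}

\begin{lemma}[One divisor for each point]\label{lem.count}
In Setup~\ref{setup}, suppose that $\tilde g$ is \'etale over the generic point of $E$. Then $\tilde g^{-1}(E)$ has exactly $\#g^{-1}(x)$ irreducible components.
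\end{lemma}

\begin{proof}
We may count the components of $S\coloneqq g'^*E'$ instead. The support of $S$ is the preimage of $g^{-1}(x)$ under the proper birational morphism $Y'\to Y$. By Zariski's main theorem, it has $\#g^{-1}(x)$ connected components. So we must show that the irreducible components of $S$ are pairwise disjoint.

The cover $g'$ is quasi-\'etale, since it agrees with $g$ away from $E'$ and is \'etale over the generic point of $E'$. By Lemma~\ref{lem.discrepancy}, $S$ is the reduced part of the boundary of a PLT pair. The local theory of surface pairs then says that $S$ is regular at every point of codimension two in $Y'$ \cite[2.31]{Kol13}.

Suppose that a component $S_1$ meets the union $S_2$ of the others at a closed point $z$. The ring $\hat\sO_{Y',z}$ is a domain because $Y'$ is normal. As $S$ is $\bQ$-Cartier, its support is cut out near $z$ by one equation. Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} states that a hypersurface in the spectrum of a complete local domain of dimension $d$ cannot be disconnected by removing a closed subset of dimension less than $d-2$. Hence $S_1\cap S_2$ has a component of dimension $d-2$. At its generic point $S$ is not regular, a contradiction.
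\end{proof}

\begin{theorem}[A non-liftable arc]\label{thm.arc}
Let $(X,\Delta)$ be a KLT pair of dimension $d\leq3$, and let $g\colon Y\to X$ be a quasi-\'etale $G$-cover that is not \'etale over $x\in X(k)$. For every dense open subset $U\subset X$, there is an arc $\gamma$ with $\gamma(\delta)=x$ and $\gamma(\eta)\in U$ that does not lift to $Y$.
\end{theorem}

\begin{proof}
The hypotheses force $d\geq2$. We may take $X$ affine, use Setup~\ref{setup}, and shrink $U$ so that $\phi$ is an isomorphism over it. Assume that all arcs as in the statement lift.

An arc of $\tilde X$ with center on $E$ and generic point in $\phi^{-1}(U)$ projects to such an arc of $X$. Since $\tilde g$ and $g$ agree over $U$, it lifts to $\tilde Y$. By Lemma~\ref{lem.tangent}, every arc centered on $E$ lifts to $\tilde Y$, and $\tilde g$ is \'etale over the generic point of $E$.

The group $G$ permutes the irreducible components of $\tilde g^{-1}(E)$ transitively. Let $E_Y$ be one of them, with stabilizer $G'\subset G$ and normalization $E_Y^\nu$. Its inertia group is trivial by the previous paragraph, so $E_Y^\nu\to E$ is a $G'$-cover.

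An arc of $E$ is in particular an arc of $\tilde X$ centered on $E$. So it lifts to $\tilde Y$, and some $G$-translate of the lift lies in $E_Y$. If its generic point avoids the image of the non-normal locus of $E_Y$, it lifts further to $E_Y^\nu$. Thus Lemma~\ref{lem.tangent} applies to $E_Y^\nu\to E$ and to every prime divisor of $E$. By purity of the branch locus \cite[X, 3.1]{SGA1}, $E_Y^\nu\to E$ is \'etale. Smooth projective rational varieties are simply connected \cite[XI, \S1]{SGA1}, so $G'=1$.

It follows that $\tilde g^{-1}(E)$ has $\#G$ components, and Lemma~\ref{lem.count} gives $\#g^{-1}(x)=\#G$. Then $G$ acts freely on $g^{-1}(x)$, so $g\colon Y\to Y/G=X$ is \'etale over $x$ \cite[V, \S2]{SGA1}. This is a contradiction.
\end{proof}

\subsection{On the existence of Koll\'ar components}\label{sec.kollar}
We use the minimal model program (MMP) in the following form. Let $(X,\Delta)$ be an affine KLT pair of dimension $2$ or $3$. Every proper birational model of $X$ is dominated by a projective log resolution $\phi\colon\tilde X\to X$ whose exceptional divisor $\sum E_i$ supports a $\phi$-ample divisor $H=-\sum h_iE_i$, with all $h_i>0$; see \cite{KW} and \cite[Claim 8.2]{Kol21}. Put $\Theta=\phi_*^{-1}\Delta+\sum E_i$. If the $h_i$ are real numbers linearly independent over $\bQ$, then:
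\begin{itemize}
\item the $(K_{\tilde X}+\Theta)$-MMP over $X$ with scaling of $H$ exists and ends with $X$ itself;
\item the transforms of the $E_i$ remain $\bQ$-Cartier;
\item the last step is a contraction whose exceptional locus is a prime divisor.
\end{itemize}
This is \cite[Theorems 2 and 9, Remark 2.6(e)]{Kol21}, where for $d=2$ the steps are provided by the surface MMP \cite{Tan18}. It holds in every characteristic and does not require $X$ to be $\bQ$-factorial. All that remains is to choose $H$ so that the last divisor to be contracted lies over $x$.

\begin{proof}[Proof of Proposition~\ref{prop.kollar}]
Let $\phi$ dominate the blowup of $x$, and write $\mathfrak m_x\sO_{\tilde X}=\sO_{\tilde X}(-Z)$. Then $-Z$ is $\phi$-nef, and the components of $Z$ are the $E_i$ that map to $x$. Let $a_i>0$ be the log discrepancy of $E_i$. Replace $H$ by $H-NZ$ with $N\gg0$, and perturb it slightly. We may then assume that the $h_i$ are linearly independent over $\bQ$, and that the minimum of the $a_i/h_i$ is attained only by components of $Z$. Note that
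\[
K_{\tilde X}+\Theta+sH\equiv_X A_s\coloneqq\sum(a_i-sh_i)E_i .
\]

Let $\rho\colon X'\to X$ be the last step of the MMP and let $s$ be its scaling threshold. Its exceptional locus $E'$ is the transform of some $E=E_j$. The transform $(a_j-sh_j)E'$ of $A_s$ is numerically $\rho$-trivial, hence zero, so $s=a_j/h_j$. The earlier steps have larger thresholds, so they are $A_s$-negative. By the negativity lemma \cite[Lemma 3.39]{KM98}, on a common resolution the pullback of $A_s$ is at least the pullback of its transform on $X'$. That is, $A_s\geq0$. Therefore $a_j/h_j$ is the minimum, and $\rho(E')=\{x\}$.

Put $\Delta'=\rho_*^{-1}\Delta$. The pair $(X',E'+\Delta')$ is divisorial log terminal, since it is reached by an MMP from a log smooth pair. Its reduced boundary $E'$ is irreducible, so it is PLT. This proves (a).

Since $\rho$ is a step of the MMP, $-(K_{X'}+E'+\Delta')$ is $\rho$-ample. By adjunction \cite[Lemma 4.8]{Kol13}, the normalization of $E'$ with the different is a projective KLT pair whose log canonical divisor is anti-ample. A curve underlying such a pair is $\mathbb P^1$. A surface underlying such a pair is rational, by \cite[Theorem 3.5]{Tan15} for $p>0$ and \cite{Zha06} for $p=0$. Finally, $E$ is birational to $E'$, it is smooth because $\phi$ is a log resolution, and it is projective because it lies over $x$. This proves (b).
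\end{proof}

\subsection{Main result}
The following statement contains the global, local, and relative forms of strict descent.

\begin{theorem}[Strict descent]\label{thm.descent}
Let $(X_0,\Delta_0)$ be a KLT pair of dimension $d\leq3$. Consider morphisms
\[
(X_0,\Delta_0)\xleftarrow{\;g_1\;}(X_1,\Delta_1)\xleftarrow{\;f\;}(X_2,\Delta_2)
\]
such that $g_1$ and $g_2=g_1\circ f$ are Galois quasi-\'etale log-covers with groups $G_1$ and $G_2$. For a constructible subset $C\subset X_0$, put $C_i=g_i^{-1}(C)$ and $L_i=g_{i,\infty}\big((J_\infty X_i)_{C_i}\big)$. Then
\[
\Mst(X_1,\Delta_1)_{C_1}/G_1-\Mst(X_2,\Delta_2)_{C_2}/G_2=\int_{L_1\setminus L_2}\bL^{F_{X_0}}\dmu_{X_0}.
\]
This integral is zero if $f$ is \'etale over every point of $C_1$, and positive otherwise.
\end{theorem}

\begin{proof}
The equality follows from Corollary~\ref{cor.image}, since $L_2\subset L_1$. If $f$ is \'etale over $C_1$, then $L_1=L_2$ by Hensel's lemma.

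Otherwise, choose a closed point $x\in C_1$ over which $f$ is not \'etale. The pair $(X_1,\Delta_1)$ is KLT by Lemma~\ref{lem.discrepancy}, and $f$ is a quasi-\'etale Galois cover. Theorem~\ref{thm.arc} gives an arc $\beta$ of $X_1$, with $\beta(\delta)=x$ and $\beta(\eta)\in X_1^\circ$, that does not lift to $X_2$.

Take $n\gg0$. Then $B_n(\beta)$ is stable, and $F_{X_1}$ is finite and constant on it. By Lemma~\ref{lem.jets}, the fiber of $J_nX_2\to J_nX_1$ over $\pi_n(\beta)$ has no $k$-point. Being of finite type over $k$, it is empty. So no point of $B_n(\beta)$, whatever its residue field, lies in $f_\infty(J_\infty X_2)$. As $G_2\to G_1$ is surjective, the same holds for the stable set $B\coloneqq G_1\cdot B_n(\beta)$.

The fibers of $g_{1,\infty}$ are $G_1$-orbits, so $g_{1,\infty}(B)\subset L_1\setminus L_2$. By Corollary~\ref{cor.image}, for $m\gg0$,
\[
\int_{L_1\setminus L_2}\bL^{F_{X_0}}\dmu_{X_0}\geq\int_{g_{1,\infty}(B)}\bL^{F_{X_0}}\dmu_{X_0}=\{\pi_m(B)/G_1\}\,\bL^{F_{X_1}(\beta)-md}>0 .\qedhere
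\]
\end{proof}

The Main Theorem is the case $C=X_0=X_1=X$ and $X_2=Y$. The two inequalities of \cite[Theorem 3.12]{CRY} are the case $C=X_0$ and the case in which $C$ is a closed point with a single preimage in $X_2$. In the latter, a non-\'etale $f$ has degree greater than one, so it cannot be \'etale over the point $C_1$.

\begin{remark}
By Theorem~\ref{thm.descent}, a tower of Galois quasi-\'etale log-covers of a KLT threefold with infinitely many non-\'etale steps would give an infinite strictly descending chain of stringy motives, for any groups and any $p$. We do not address the descending chain condition for threefolds asked about in \cite[\S4]{CRY}. Nor do we reprove \cite[Theorem A]{CRY}, on arcs inducing a prescribed cover of $\bD$, which strict descent no longer requires.
\end{remark}

\begin{thebibliography}{CLNS18}

\bibitem[ABL22]{ABL22} E.~Arvidsson, F.~Bernasconi, and J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022).

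\bibitem[CRS]{CRS} J.~Carvajal-Rojas and A.~St\"abler, \emph{On the local \'etale fundamental group of KLT threefold singularities}, with an appendix by J.~Koll\'ar, arXiv:2004.07628.

\bibitem[CRY]{CRY} J.~Carvajal-Rojas and T.~Yasuda, \emph{On the behavior of stringy motives under Galois quasi-\'etale covers}, arXiv, first version May 2021.

\bibitem[CLNS18]{CLNS18} A.~Chambert-Loir, J.~Nicaise, and J.~Sebag, \emph{Motivic integration}, Progr. Math. 325, Birkh\"auser, 2018.

\bibitem[Gre66]{Gre66} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966).

\bibitem[HW22]{HW22} C.~Hacon and J.~Witaszek, \emph{On the relative minimal model program for threefolds in low characteristics}, arXiv:1909.12872.

\bibitem[HW23]{HW23} C.~Hacon and J.~Witaszek, \emph{On the relative minimal model program for fourfolds in positive and mixed characteristic}, Forum Math. Pi \textbf{11} (2023).

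\bibitem[KS10]{KS10} M.~Kerz and A.~Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. \textbf{346} (2010).

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[Kol21]{Kol21} J.~Koll\'ar, \emph{Relative MMP without $\mathbb Q$-factoriality}, Electron. Res. Arch. \textbf{29} (2021); numbering as in arXiv:2012.05327.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[KW]{KW} J.~Koll\'ar and J.~Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162.

\bibitem[NS22]{NS22} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for quotient singularities}, Algebr. Geom. \textbf{9} (2022); arXiv:2011.07300.

\bibitem[NS26]{NS26} Y.~Nakamura and K.~Shibata, \emph{A characterization of virtually free actions via arc spaces and its application to the lower semi-continuity conjecture}, arXiv:2606.24592.

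\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Tan15]{Tan15} H.~Tanaka, \emph{The X-method for klt surfaces in positive characteristic}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1202.2497.

\bibitem[Tan18]{Tan18} H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Xu14]{Xu14} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014).

\bibitem[Yas24]{Yas24} T.~Yasuda, \emph{Motivic integration over wild Deligne--Mumford stacks}, Algebr. Geom. \textbf{11} (2024); arXiv:1908.02932.

\bibitem[Zha06]{Zha06} Q.~Zhang, \emph{Rational connectedness of log $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006).

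\end{thebibliography}

\end{document}
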